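\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,hmargin=1in,vmargin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\PV}{PV}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\mch}{\mathcal H}
\newcommand{\mcd}{\mathcal D}
\newcommand{\mcq}{\mathcal Q}
\newcommand{\mck}{\mathcal K}
\newcommand{\Pre}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\zhat}{\hat Z}
\newcommand{\Cs}{\mathbb C_{\operatorname{slit}}}

\title[A short proof of wave asymptotics]{A short proof of wave asymptotics for waveguides and manifolds with infinite cylindrical ends}
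\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Christiansen and Datchev found the long time asymptotics of waves on waveguides and manifolds with infinite cylindrical ends, assuming a polynomial bound on the cut-off resolvent. We give a short, self-contained proof of their two term expansion and of their complete expansion, in their black box setting and with no additional regularity of the data. The spectral theory is derived from one identity for the resolvent compressed to a truncated domain and its boundary, and both expansions are read off from one contour deformation. For smoother data the same identity improves the remainder in the two term expansion from $O(t^{-1})$ to the optimal $O(t^{-3/2})$, with no assumption on the spacing of the thresholds.
\end{abstract}
\maketitle

\section{Introduction}

The long time behavior of waves on a noncompact manifold reflects the singularities of the resolvent on the real axis and its growth at high energy. Outside a Euclidean obstacle there is a single threshold. On a manifold with infinite cylindrical ends $(0,\infty)\times Y$, every eigenvalue of the cross section $Y$ produces one. These thresholds may cluster, and eigenvalues may be embedded among them. Christiansen and Datchev \cite{CD} showed that solutions of
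\begin{equation}\label{e:wave}
(\partial_t^2+H)u=0,\qquad u(0)=f_1,\quad \partial_tu(0)=f_2,
\end{equation}
where $H$ is the nonnegative Laplacian or a black box perturbation of it, nevertheless have local expansions as $t\to\infty$ when the cut-off resolvent is polynomially bounded. The purpose of this paper is to give a simpler proof of their theorems.

\subsection{Two term and complete expansions}
We first state a geometric special case. Let $\sigma_0^2\le\sigma_1^2\le\cdots$ be the eigenvalues of $-\Delta_Y$, let $\nu_1<\nu_2<\cdots$ be the distinct positive $\sigma_j$, and let $\Phi_j(\lambda)$ be the generalized eigenfunctions \eqref{e:gef}. Let $u_e$ be the projection of $u$ onto the eigenfunctions of $H$, and put
\begin{multline}\label{e:uthr}
u_{thr}(t)=\frac14\sum_{\sigma_j=0}\Phi_j(0)\langle f_2,\Phi_j(0)\rangle\\
+\frac1{2\sqrt t}\sum_{\sigma_j>0}\sqrt{\frac{\sigma_j}{2\pi}}\,\Phi_j(\sigma_j)\Big\langle\cos(\sigma_jt+\tfrac\pi4)f_1+\frac{\sin(\sigma_jt+\frac\pi4)}{\sigma_j}f_2,\Phi_j(\sigma_j)\Big\rangle .
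\end{multline}

\begin{thm}\label{t:intro}
Let $X$ be a complete manifold with infinite cylindrical ends, or a waveguide with Dirichlet boundary conditions. Let $H=-\Delta$ and $f_1,f_2,\chi\in C_c^\infty(X)$. If the cut-off resolvent is polynomially bounded in the sense of Theorem \ref{t:two}, then the sums defining $u_e$ and $u_{thr}$ are finite, and
\[
\|\chi(u(t)-u_e(t)-u_{thr}(t))\|_{L^2(X)}=O(t^{-3/2}).
\]
Under the resolvent and spacing hypotheses of Theorem \ref{t:full}, $\chi(u-u_e)$ has a complete expansion in a constant term and the functions $t^{-1/2-k}e^{\pm it\nu_l}$, $k\in\N_0$.
\end{thm}

The resolvent hypotheses are verified in \cite{CDres,CDstar} for the mildly trapping manifolds and star-shaped waveguides of \cite[\S1.2]{CD}. So Theorem \ref{t:intro} contains Theorems 1.1 and 1.2 of \cite{CD}, the first of which has remainder $O(t^{-1})$. The general results, Theorems 3.2 and 4.1 of \cite{CD}, are Theorems \ref{t:two} and \ref{t:full} below. The improved remainder is Proposition \ref{p:sharp}. We do not discuss the frequency-localized variant \cite[Proposition 4.2]{CD}.

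\subsection{The method}
We compress the resolvent to the region $r<a$ \emph{together with} the cross section $r=a$. The ordinary resolvent identity then becomes
\[
G(\lambda)-G(\mu)=G(\lambda)\big(T(\lambda)-T(\mu)\big)G(\mu),
\]
with $T$ explicit and diagonal. This gives the meromorphic continuation, the spectral density, and the jump of the density across the vertical line over each threshold. The density is a sum of squares and is locally integrable, and this alone shows that the generalized eigenfunctions have no real poles in the range where they are needed. No model resolvent, Laurent expansion, or scattering matrix is used.

Next we push the spectral integral into the upper half plane, where it catches on the vertical lines over the thresholds. We keep the two sides of each line together, so that each threshold contributes one Laplace integral of the jump. Bounding these integrals gives the two term expansion, and Taylor expanding the jump gives the complete one. This replaces the two separate decompositions in \cite[\S\S3--4]{CD}, with their partitions of unity and bounds on derivatives of the resolvent, and also the stationary phase analysis in the appendix there.

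\subsection{Earlier work}
The scattering theory of cylindrical ends was developed in \cite{Gui,Mel,Chr95,Par}, and waveguide asymptotics with $o(1)$ error go back to \cite{Lyf}. The framework used here is that of \cite{CD}, modeled on \cite{SZ}. Our identity is a boundary version of the identity of Vodev \cite{Vod} used in \cite{CD}, and it is of the type familiar for Weyl functions in extension theory \cite{DM}. Truncating a waveguide by means of the Dirichlet-to-Neumann map of its ends is classical; see for example \cite{LM}. For manifolds, a form of Lemma \ref{l:flip} appears in \cite[\S3.2]{Chr02}.

Deforming a contour around a single branch point is the method of Vainberg \cite[Chapter X]{Vai}; see \cite{CDY,CDMY} for recent abstract versions. From \cite{CD} we take the cut-off at a frequency which is a power of $t$, and the use of rectangles between consecutive thresholds. There the rectangles are used only at high energy, and their sides are estimated one at a time. The rate $t^{-3/2}$ was obtained in \cite{CD,CDstar} under a spacing assumption, and it is attained on the Dirichlet half cylinder \cite[\S1.1]{CD}. We do not know of an earlier proof without that assumption.

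\subsection{Notation}
Inner products are linear in the first entry, and $(g\otimes h)f=\langle f,h\rangle g$. We write $\Pre$ for the orthogonal projection onto the closed span of the eigenfunctions of $H$, and $\langle r\rangle=(1+r^2)^{1/2}$. A \emph{threshold} $\nu$ is one of the nonzero points $\pm\nu_l$; zero is treated separately. Constants may depend on the cut-offs and on the size of the support of the data, but not otherwise on the data, and not on $t$ or $\nu$.

\section{The black box resolvent and its jumps}\label{s:bb}

\subsection{Black box operators}\label{ss:bb}
Let $\mch=\mch_0\oplus L^2(\R_+;\mch_Y)$. Let $H_Y\ge0$ be self-adjoint on $\mch_Y$, with no essential spectrum and with an orthonormal eigenbasis $H_Y\phi_j=\sigma_j^2\phi_j$. The sequences $\sigma_j$ and $\nu_l$ may terminate. We write $\sum_jv_j(r)\phi_j$ for the second component of $v\in\mch$. A function $\chi(r)$ acts on $\mch_0$ as $\chi(0)$, and $\one_a$ is the orthogonal projection onto $\mch_a=\mch_0\oplus L^2((0,a);\mch_Y)$.

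A \emph{black box operator} is a lower semibounded self-adjoint operator $H$ on $\mch$, with domain $\mcd$, such that:
\begin{enumerate}
\item[(i)] if $v\in\mcd$, then $(Hv)_j=-v_j''+\sigma_j^2v_j$ on $\R_+$;
\item[(ii)] if $v\in L^2(\R_+;\mch_Y)$ vanishes near $r=0$ and $\sum_j\|-v_j''+\sigma_j^2v_j\|^2<\infty$, then $v\in\mcd$;
\item[(iii)] $\one_a(H+i)^{-1}$ is compact for every $a>0$.
\end{enumerate}
Fix $M_0>0$ with $-M_0$ below the spectrum of $H$, and let $\mcq=(H+M_0)^{-1/2}\mch$ be the form domain.

\begin{rmk}
In \cite{CD}, (iii) is stated for $a=0$ and then used for $a>0$, in the proof of Lemma 2.1 there. We regard the latter as part of the definition. It follows from the case $a=0$ whenever elements of $\mcd$ are $H^1$ up to $r=0$, as they are in the manifold, waveguide and graph examples of \cite{CD}. Some such reading is necessary. On a half cylinder, the Robin conditions $v_j'(0)=-(\sigma_j^2+\epsilon_j)^{1/2}v_j(0)$, with $\{\epsilon_j\}$ dense in $(0,1)$, give dense point spectrum in $(-1,0)$. The resolvent then lacks the meromorphic continuation which the theorems presuppose.
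\end{rmk}

For $\Im\lambda>0$ let $R(\lambda)=(H-\lambda^2)^{-1}$, where this exists, and let $\tau_j(\lambda)=(\lambda^2-\sigma_j^2)^{1/2}$ with $\Im\tau_j>0$. Define $\tau(\lambda)$ on $\mch_Y$ by $\tau(\lambda)\phi_j=\tau_j(\lambda)\phi_j$. Let $\zhat$ be the Riemann surface of the functions $\lambda,\tau_0,\tau_1,\dots$. Near each of its points, all but finitely many $\tau_j$ have positive imaginary part. By continuation from the upper half plane we regard $\R$ and
\[
\Cs=\mathbb C\setminus\{\nu-is:\ \nu\text{ a threshold},\ s\ge0\}
\]
as subsets of $\zhat$. For real $\lambda$ we have
\begin{equation}\label{e:parity}
\tau_j(-\lambda)=-\tau_j(\lambda)\ \text{ and }\ \frac{\lambda}{\tau_j(\lambda)}\ge1\quad\text{if }\sigma_j<|\lambda|,\qquad \tau_j(-\lambda)=\tau_j(\lambda)\quad\text{if }\sigma_j>|\lambda|.
\end{equation}
At a threshold $\nu$, a local coordinate is $z=\tau_j$, where $\sigma_j=|\nu|$, and we write $\nu[z]$ for the point with coordinate $z$. At other real points $\lambda$ is a local coordinate. The map $\lambda\mapsto-\bar\lambda$ extends to an involution $\lambda\mapsto\lambda^\star$ of $\zhat$, with $\tau_j(\lambda^\star)=-\overline{\tau_j(\lambda)}$.

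\subsection{The resolvent}
Fix $a>0$. Put $\mck=\mch_a\oplus\mch_Y$, $e_j=(0,\phi_j)\in\mck$, and $Jv=(\one_av,v(a))$.

\begin{lemma}\label{l:J}
The operator $J\colon\mcq\to\mck$ is compact.
\end{lemma}

\begin{proof}
The operator $\one_a(H+M_0)^{-1/2}$ is compact, because by (iii) its product with its adjoint is. For the trace, take a real $\zeta\in C_c^\infty(\R_+)$ equal to $1$ near $a$, and let $H_c=-\partial_r^2+H_Y$ on $L^2(\R;\mch_Y)$. For $v\in\mcd$, (i) and integration by parts in each mode give
\[
H_c\zeta v=\zeta Hv-2(\zeta'v)'+\zeta''v,\qquad \|(\zeta'v)'\|^2\le\Re\langle Hv,\zeta'^2v\rangle+\|\zeta''v\|^2 .
\]
So $\zeta$ maps $\mcd$ boundedly to the domain of $H_c$, and by interpolation it maps $\mcq$ boundedly to the form domain of $H_c$. Hence
\[
\sum_j(1+\sigma_j)|v_j(a)|^2\le\sum_j\Big(\|(\zeta v_j)'\|^2+(1+\sigma_j)^2\|\zeta v_j\|^2\Big)\le C\|v\|_\mcq^2 ,
\]
and compactness follows since $H_Y$ has no essential spectrum.
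\end{proof}

Regarding $R(\lambda)$ as an operator $\mcq^*\to\mcq$, define
\[
G(\lambda)=JR(\lambda)J^*,\qquad T(\lambda)=\lambda^2\oplus i\tau(\lambda).
\]
Then $G(\lambda)$ is compact on $\mck$, $G(\lambda)^*=G(\lambda^\star)$, and the upper left block of $G$ is the cut-off resolvent $R_a(\lambda)=\one_aR(\lambda)\one_a$. The difference $T(\lambda)-T(\mu)$ is bounded and holomorphic on $\zhat\times\zhat$, since $\tau_j(\lambda)-\tau_j(\mu)=O(1/\sigma_j)$ locally uniformly.

\begin{prop}\label{p:id}
The function $G$ continues meromorphically to $\zhat$, with poles of finite rank, and
\begin{equation}\label{e:id}
G(\lambda)-G(\mu)=G(\lambda)\big(T(\lambda)-T(\mu)\big)G(\mu).
\end{equation}
\end{prop}

\begin{proof}
Take $\lambda,\mu$ in the upper half plane with squares outside the spectrum, and take $\alpha,\beta\in\mck$. Put $v=R(\mu)J^*\alpha$ and $w=R(\lambda^\star)J^*\beta$. Testing against $C_c^\infty((a,\infty))\phi_j$, which is allowed by (ii), shows that $v_j''+\tau_j(\mu)^2v_j=0$ for $r>a$. Since $v_j\in L^2$,
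\begin{equation}\label{e:out}
v(r)=e^{i\tau(\mu)(r-a)}v(a),\qquad r\ge a,
\end{equation}
and similarly for $w$. Therefore
\[
(\lambda^2-\mu^2)\int_a^\infty v_j\overline{w_j}\,dr=\frac{i(\lambda^2-\mu^2)}{\tau_j(\lambda)+\tau_j(\mu)}\,v_j(a)\overline{w_j(a)}=i\big(\tau_j(\lambda)-\tau_j(\mu)\big)v_j(a)\overline{w_j(a)} .
\]
The resolvent identity now gives
\[
\langle(G(\lambda)-G(\mu))\alpha,\beta\rangle=(\lambda^2-\mu^2)\langle v,w\rangle=\langle(T(\lambda)-T(\mu))Jv,Jw\rangle ,
\]
which is \eqref{e:id}. Thus $G(\lambda)=G(\mu)\big(I-(T(\lambda)-T(\mu))G(\mu)\big)^{-1}$. By the analytic Fredholm theorem \cite[Theorem C.8]{DZ}, a holomorphic family of the form identity plus compact, on a connected surface, has a meromorphic inverse with poles of finite rank as soon as it is invertible at one point. Here that point is $\lambda=\mu$. Finally, \eqref{e:id} continues in each variable.
\end{proof}

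\subsection{Generalized eigenfunctions and the spectral measure}
Let $\chi\in C_c^\infty([0,\infty))$ be $1$ near $r=0$. As in \cite{CD}, for $\Im\lambda>0$ define the solution of $(H-\lambda^2)\Phi_j=0$ given by
\begin{equation}\label{e:gef}
\Phi_j(\lambda)=(1-\chi)e^{-i\tau_jr}\phi_j-R(\lambda)[\partial_r^2,\chi]e^{-i\tau_jr}\phi_j .
\end{equation}
Let $\psi_j$ equal $(e^{-i\tau_jr}-e^{i\tau_j(r-2a)})\phi_j$ for $r\ge a$, and zero elsewhere. Then $\Phi_j-\psi_j\in\mcq$, and the jump of $\psi_j'$ at $a$ gives $(H-\lambda^2)(\Phi_j-\psi_j)=-2i\tau_je^{-i\tau_ja}J^*e_j$. Applying $R(\lambda)$ and using \eqref{e:out}, we get
\begin{equation}\label{e:gefG}
J\Phi_j(\lambda)=-2i\tau_je^{-i\tau_ja}G(\lambda)e_j,\qquad \Phi_j(\lambda,r)=\psi_j(r)+e^{i\tau(\lambda)(r-a)}\Phi_j(\lambda,a)\quad\text{for }r\ge a.
\end{equation}
These formulas continue $\Phi_j$ meromorphically to $\zhat$.

\begin{lemma}\label{l:flip}
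Let $\lambda,\mu\in\zhat$ have $\lambda^2=\mu^2$, and let $\mathcal E$ be the finite set of $j$ with $\tau_j(\mu)\ne\tau_j(\lambda)$. Then, away from poles,
\[
G(\lambda)-G(\mu)=\frac i2\sum_{j\in\mathcal E}\frac1{\tau_j(\lambda)}\,J\Phi_j(\lambda)\otimes J\Phi_j(\mu^\star).
\]
\end{lemma}

\begin{proof}
We have $T(\lambda)-T(\mu)=2i\sum_{\mathcal E}\tau_j(\lambda)\,e_j\otimes e_j$. By \eqref{e:id}, the left side is $2i\sum_{\mathcal E}\tau_j(\lambda)\,G(\lambda)e_j\otimes G(\mu^\star)e_j$. Insert \eqref{e:gefG}, noting that $\tau_j(\mu^\star)=\overline{\tau_j(\lambda)}$ for $j\in\mathcal E$.
\end{proof}

For real $\lambda$, Lemma \ref{l:flip} with $\mu=-\lambda$ shows that the even function $D$ defined here satisfies
\begin{equation}\label{e:D}
D(\lambda):=\frac\lambda{\pi i}\big(R_a(\lambda)-R_a(-\lambda)\big)=\frac1{2\pi}\sum_{\sigma_j<|\lambda|}\frac\lambda{\tau_j(\lambda)}\,\one_a\Phi_j(\lambda)\otimes\one_a\Phi_j(\lambda).
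\end{equation}

\begin{lemma}\label{l:spec}
The function $J\Phi_j$ has no real pole with $|\lambda|\ge\sigma_j$, and $\Phi_j(-\sigma_j)=\Phi_j(\sigma_j)$. If $f\in\mch_a$, then $(I-\Pre)f$ has spectral support in $[0,\infty)$, and for bounded Borel $\varphi$ with compact support
\begin{equation}\label{e:stone}
\one_a\varphi(H)(I-\Pre)f=\int_0^\infty\varphi(\lambda^2)D(\lambda)f\,d\lambda .
\end{equation}
\end{lemma}

\begin{proof}
For $\alpha\in\mck$ the spectral theorem gives $\langle G(\lambda)\alpha,\alpha\rangle=\int(x-\lambda^2)^{-1}dm_\alpha(x)$, with $m_\alpha$ positive and locally finite. Since $G$ is meromorphic, Stone's formula and Lemma \ref{l:flip} show that, off a discrete set, $m_\alpha$ vanishes for $x<0$ and is given for $x=\lambda^2>0$ by
\begin{equation}\label{e:dens}
dm_\alpha=\frac1{2\pi}\sum_{\sigma_j<|\lambda|}\frac\lambda{\tau_j(\lambda)}\,|\langle\alpha,J\Phi_j(\lambda)\rangle|^2\,|d\lambda| ,
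\end{equation}
for either sign of $\lambda$. When $\alpha=(f,0)$, $m_\alpha$ is the spectral measure of $f$, and $I-\Pre$ removes exactly its atoms. This proves the last two claims, by polarization.

Suppose $J\Phi_j$ has a real pole $\lambda_*$ with $|\lambda_*|\ge\sigma_j$, and choose $\alpha$ not orthogonal to the leading coefficient. The local coordinate is $O(|\lambda-\lambda_*|^{1/2})$. So on a side of $\lambda_*$ where $|\lambda|>\sigma_j$, the $j$th term of \eqref{e:dens} is at least $c/|\lambda-\lambda_*|$, which is not integrable. As all the terms are nonnegative, this is a contradiction.

Finally, let $\lambda\uparrow\sigma_j>0$. By Lemma \ref{l:flip} and what we just proved, $G(\lambda)-G(-\lambda)$ stays bounded, while $\tau_j(\lambda)=\tau_j(-\lambda)\to0$. Thus \eqref{e:gefG} gives $\Phi_j(\sigma_j)=\Phi_j(-\sigma_j)$.
\end{proof}

\subsection{Threshold behavior}\label{ss:thr}
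For $\nu$ a threshold or zero, put $\Pi_\nu=\sum_{\sigma_j=|\nu|}\Phi_j(\sigma_j)\otimes\Phi_j(\sigma_j)$.

The first expression in \eqref{e:D} continues $D$ meromorphically upward from each interval between thresholds. By Lemma \ref{l:spec} and the second expression, these continuations are holomorphic at real points other than thresholds, with $D(0)=\frac1{2\pi}\one_a\Pi_0\one_a$. At a threshold they have at most a simple pole in the coordinate $z$. Poles are isolated, so over any bounded interval there is a strip above the real axis in which $D$ has no poles, and
\begin{equation}\label{e:low}
\|D(\lambda)\|\le C\Big(1+\sup_\nu|\lambda-\nu|^{-1/2}\Big).
\end{equation}
Denote the jump over a threshold by $[D]_\nu(s)=D(\nu+0+is)-D(\nu-0+is)$.

\begin{lemma}\label{l:jump}
Let $s>0$ be small, $\lambda=\nu+is$, and $z=\tau_j(\lambda)$, where $\sigma_j=|\nu|$. Then
\begin{equation}\label{e:jump}
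\begin{split}
(\sgn\nu)[D]_\nu(s)&=\frac\lambda{\pi i}\Big(R_a\big((-\nu)[z]\big)-R_a\big((-\nu)[-z]\big)\Big)\\
&=\frac\lambda{2\pi z}\sum_{\sigma_j=|\nu|}\one_a\Phi_j\big((-\nu)[z]\big)\otimes\one_a\Phi_j\big(\nu[\bar z]\big).
\end{split}
\end{equation}
The function $is^{1/2}[D]_\nu(s)$ extends holomorphically to $s=0$, where its value is
\[
\frac1{2\pi}\sqrt{|\nu|/2}\;e^{i\pi(\sgn\nu)/4}\,\one_a\Pi_\nu\one_a .
\]
\end{lemma}

\begin{proof}
The term $R_a(\lambda)$ in \eqref{e:D} has no jump. By \eqref{e:parity}, the point $-\lambda$ is $(-\nu)[-z]$ when we continue from the side of $\nu$ away from the origin, and it is $(-\nu)[z]$ when we continue from the other side. This gives the first equality, and Lemma \ref{l:flip} gives the second.

Now $z[D]_\nu$ is an even function of $z$ by the first expression, and it is holomorphic at $z=0$ by the second and Lemma \ref{l:spec}. So it is holomorphic in $z^2=is(2\nu+is)$, and hence in $s$. Also $is^{1/2}/z$ is holomorphic, with value $(2|\nu|)^{-1/2}e^{i\pi(\sgn\nu)/4}$ at $s=0$. It remains to use $\Phi_j(-\nu)=\Phi_j(\nu)$.
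\end{proof}

\section{The two term expansion}\label{s:two}

From now on $u(t)=\cos(t\sqrt H)f_1+\frac{\sin(t\sqrt H)}{\sqrt H}f_2$. If $H\eta_\ell=E_\ell\eta_\ell$ is an orthonormal basis of $\Ran\Pre$, then
\[
u_e(t):=\Pre u(t)=\sum_\ell\eta_\ell\Big(\cos(t\sqrt{E_\ell})\langle f_1,\eta_\ell\rangle+\frac{\sin(t\sqrt{E_\ell})}{\sqrt{E_\ell}}\langle f_2,\eta_\ell\rangle\Big),
\]
where the quotient means $t$ when $E_\ell=0$.

\subsection{Statement of Theorem \ref{t:two}}

\begin{thm}\label{t:two}
Let $H$ be a black box operator, and let $N_1,N_2\ge0$ and $\lambda_0>1$. Suppose that for every $\tilde\chi\in C_c^\infty([0,\infty))$ there are $C_0,C_1>0$ such that $\tilde\chi R(\lambda)\tilde\chi$ is analytic, with norm at most $C_1(1+|\lambda|)^{N_2}$, on
\[
\{\lambda\in\Cs:\ \Re\lambda>\lambda_0-1,\ \Im\lambda>-C_0(\Re\lambda)^{-N_1}\}.
\]
Let $m_1,m_2\in\N$ be such that $\kappa:=\min(2m_1-1,2m_2)$ satisfies
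\begin{equation}\label{e:kappa}
\kappa\ge1+\max(N_1,N_2),\qquad\sum_l\nu_l^{N_2+1-\kappa}<\infty .
\end{equation}
Fix $r_1>0$, and let $f_n\in\mch_{r_1}\cap(H+M_0)^{-m_n}\mch$ for $n=1,2$. Then $\Pre$ has finite rank, and the sums in \eqref{e:uthr} are finite. For every $\chi\in C_c^\infty([0,\infty))$ and large $t$, the remainder $u_r=u-u_e-u_{thr}$ satisfies
\begin{equation}\label{e:ur}
\|\chi u_r(t)\|+\|\chi(H+M_0)^{1/2}u_r(t)\|+\|\chi\partial_tu_r(t)\|\le Ct^{-1}\sum_{n=1}^2\|(H+M_0)^{m_n}(I-\Pre)f_n\| .
\end{equation}
\end{thm}

Here, as in \cite{CD}, $(H+M_0)^{1/2}$ acts on $\Phi_j(\sigma_j)$ as multiplication by $(\sigma_j^2+M_0)^{1/2}$.

\begin{rmk}
Theorem 3.2 of \cite{CD} assumes $m_n\ge(N_1+3-n)/2$ and $m_n>(N_2+4-n)/2$. If there are infinitely many thresholds, it also assumes $\nu_l\ge l^{1/N_3}/C_2$ for large $l$ and $m_n>(N_2+N_3+3-n)/2$. The conditions on $m_n$ say that $\kappa\ge N_1+1$, $\kappa>N_2+2$ and $\kappa>N_2+N_3+1$, respectively. So those hypotheses imply \eqref{e:kappa}.
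\end{rmk}

\subsection{The contour deformation}\label{ss:contour}
Fix $a\ge\max(1,r_1)$ with $\chi$ supported in $[0,a]$. In this subsection we assume only that $p:=N_2+1-\kappa\le0$ and that, for some $N\ge0$ and $c_0>0$,
\begin{equation}\label{e:hyp}
\|R_a(\lambda)\|\le C|\lambda|^{N_2}\qquad\text{when }\lambda\in\Cs,\quad|\Re\lambda|\ge\lambda_0,\quad|\Im\lambda|\le c_0|\Re\lambda|^{-N}.
\end{equation}
The bound then holds on both sides of each slit by continuity. Since $R_a(\lambda^\star)=R_a(\lambda)^*$, the hypotheses of Theorem \ref{t:two} give \eqref{e:hyp} with $N=N_1$.

Let $Q$ be one of $I$, $(H+M_0)^{1/2}$, $\partial_t$. Let $q(\lambda)$ be $1$, $(\lambda^2+M_0)^{1/2}$, $i\lambda$, respectively, and put
\[
F(\lambda)=\tfrac12q(\lambda)D(\lambda)\Big(f_1+\frac{f_2}{i\lambda}\Big),\qquad g_n=(H+M_0)^{m_n}f_n,\qquad\|f\|_*=\|g_1\|+\|g_2\| .
\]
By (i), $H$ maps $\mcd\cap\mch_a$ into $\mch_a$. Hence $g_n\in\mch_a$, and \eqref{e:D} gives $D(\lambda)g_n=(\lambda^2+M_0)^{m_n}D(\lambda)f_n$. It follows that, for $|\Re\lambda|\ge1$ and $|\Im\lambda|$ small,
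\begin{equation}\label{e:F}
\|F(\lambda)\|\le C|\lambda|^{-\kappa}\|D(\lambda)\|\,\|f\|_* ,
\end{equation}
and the same holds with the jumps $[F]_\nu$ and $[D]_\nu$ in place of $F$ and $D$. In the region \eqref{e:hyp} the right side is at most $C|\lambda|^p\|f\|_*$.

\begin{prop}\label{p:contour}
Let $c>0$ be sufficiently small, and put $\Lambda=t^{1/(N+1)}$ and $h=c\Lambda^{-N}$. Then for large $t$
\begin{equation}\label{e:main}
\one_aQ(I-\Pre)u(t)=\frac{q(0)}4\one_a\Pi_0f_2+\sum_{|\nu|<\Lambda}e^{it\nu}I_\nu(t)+O(\Lambda^{-\kappa}+t^{-1}\Lambda^p)\|f\|_* ,
\end{equation}
where the sum is over thresholds and
\[
I_\nu(t)=i\int_0^he^{-ts}[F]_\nu(s)\,ds .
\]
\end{prop}

\begin{proof}
By the spectral theorem, the part of $Q(I-\Pre)u(t)$ on which $H>\Lambda^2$ has norm at most $C\Lambda^{-\kappa}\|f\|_*$. Since $D$ is even, \eqref{e:stone} shows that the rest contributes
\[
\PV\int_{-\Lambda}^\Lambda e^{it\lambda}F(\lambda)\,d\lambda .
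\]
Divide $[-\Lambda,\Lambda]$ at the thresholds, and apply Cauchy's theorem to the rectangle of height $h$ over each piece. For small $c$ this is justified by \eqref{e:low} where $|\Re\lambda|\le\lambda_0$, and by \eqref{e:hyp} elsewhere.

The possible simple pole at $0$ contributes $\pi i\operatorname{Res}_0F=\frac\pi2q(0)D(0)f_2$, which is the first term in \eqref{e:main}. The two vertical sides over a threshold $\nu$ combine to give $e^{it\nu}I_\nu(t)$. By \eqref{e:F}, the vertical sides over $\pm\Lambda$ contribute $O(t^{-1}\Lambda^p)\|f\|_*$. On the top sides we have $|e^{it\lambda}|=e^{-c\Lambda}$ and $\|F\|\le Ch^{-1}\|f\|_*$, so they contribute $O(\Lambda^{-\kappa})\|f\|_*$.
\end{proof}

By Lemma \ref{l:jump}, $A_\nu(s):=is^{1/2}[F]_\nu(s)=\sum_{k\ge0}A_{\nu,k}s^k$ is holomorphic near $s=0$, and
\begin{equation}\label{e:lead}
\Gamma(\tfrac12)A_{\nu,0}=\frac{q(\nu)}4\sqrt{\frac{|\nu|}{2\pi}}\,e^{i\pi(\sgn\nu)/4}\,\one_a\Pi_\nu\Big(f_1+\frac{f_2}{i\nu}\Big).
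\end{equation}
We evaluate $I_\nu$ by Watson's lemma, in the following form. Suppose $A_\nu$ is holomorphic and bounded by $M$ for $|s|<\rho$, where $2h\le\rho\le1$. Then for $t\ge1$ and $K\in\N$,
\begin{equation}\label{e:watson}
\Big\|I_\nu(t)-\sum_{k<K}\Gamma(k+\tfrac12)A_{\nu,k}\,t^{-k-1/2}\Big\|\le C_KM\rho^{-K}\big(t^{-K-1/2}+e^{-th/2}\big).
\end{equation}
Indeed, $\|A_{\nu,k}\|\le M\rho^{-k}$, so the Taylor remainder is at most $2M(s/\rho)^K$ on $[0,h]$, and $\int_h^\infty e^{-ts}s^{k-1/2}ds\le C_ke^{-th/2}$.

\subsection{Proof of Theorem \ref{t:two}}
Apply Proposition \ref{p:contour} with $N=N_1$. By \eqref{e:kappa}, the error in \eqref{e:main} is $O(t^{-1})\|f\|_*$.

If $|\nu|>\lambda_0$, then \eqref{e:F} gives $\|I_\nu(t)\|\le C|\nu|^pt^{-1}\|f\|_*$, which is summable by \eqref{e:kappa}. For these thresholds $[D]_\nu(s)$ is bounded as $s\to0$. So Lemma \ref{l:jump} gives $\one_a\Pi_\nu\one_a=0$ for every $a$, and they do not appear in $u_{thr}$.

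For the finitely many other thresholds, take $c$ small enough that \eqref{e:watson} applies, and use it with $K=1$ and $th=c\Lambda$. This gives
\[
I_\nu(t)=\Gamma(\tfrac12)A_{\nu,0}\,t^{-1/2}+O(t^{-3/2})\|f\|_* .
\]
Insert \eqref{e:lead} and pair $\nu$ with $-\nu$. Together with the first term of \eqref{e:main}, the leading terms add up to $\one_aQu_{thr}$. This is exact unless $Q=\partial_t$, when differentiating $t^{-1/2}$ produces a further error $O(t^{-3/2})\|f\|_*$. We have proved \eqref{e:ur} with $Ct^{-1}\|f\|_*$ on the right.

It remains to show that $\Pre$ has finite rank and to insert $I-\Pre$ on the right. If $\Pre_E$ is the projection onto an eigenspace, then $\one_a\Pre_E\one_a$ is the limit of $(E-\lambda^2)R_a(\lambda)$ as $\lambda^2\to E$. By (i) and uniqueness for ordinary differential equations, $\one_a$ is injective on the eigenspace. So each eigenvalue gives a pole of $R_a$ and has finite multiplicity. By \eqref{e:hyp}, these poles lie in a compact set, and hence $\Pre$ has finite rank.

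The finite-dimensional space $V=\mch_a\cap\Ran\Pre$ is invariant under $H$. For data in $V$ we have $u=u_e$, and also $u_{thr}=0$ because the density \eqref{e:dens} vanishes. Subtracting such data, we may assume $g_n\perp V$. On $\mch_a\ominus V$ the nonnegative operator $I-\one_a\Pre\one_a$ is injective and differs from $I$ by an operator of finite rank, so it is bounded below. Thus $\|g_n\|\le C\|(I-\Pre)g_n\|$, which completes the proof. \qed

\subsection{The optimal remainder}
The following improvement is not needed for Theorem \ref{t:two} or Theorem \ref{t:full}. Its hypotheses on $\kappa$ can be met in the setting of Theorem \ref{t:intro}, because the data are smooth and Weyl's bound gives $\nu_l\ge cl^{1/\dim Y}$.

\begin{prop}\label{p:sharp}
In Theorem \ref{t:two}, suppose $\kappa\ge2N_1+2N_2+2$ and $\sum_l\nu_l^{2N_2+3/2-\kappa}<\infty$. Then \eqref{e:ur} holds with $t^{-3/2}$ in place of $t^{-1}$.
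\end{prop}

\begin{proof}
The error in \eqref{e:main} is now $O(t^{-2})\|f\|_*$, so only the terms with $|\nu|>\lambda_0$ need improvement. Take $c$ so small that \eqref{e:hyp} also applies to $R_{a+1}$ at depths $0<s\le h$. Let $\lambda_\pm$ be the two sides of the slit at $-\nu-is$. They differ only in the sign of $z=\tau_j$, where $\sigma_j=|\nu|$, and $|z|^2\le3|\nu|s$. Let $\pi_\nu$ be the projection onto the span of the corresponding $e_j$. Except for a discrete set of $s$, \eqref{e:id} gives
\[
\|R_a(\lambda_+)-R_a(\lambda_-)\|\le2|z|\,\|\pi_\nu G(\lambda_+^\star)\one_a\|\,\|\pi_\nu G(\lambda_-)\one_a\| .
\]
Let $\lambda$ be $\lambda_+^\star$ or $\lambda_-$, and let $f\in\mch_a$. By the continuation of \eqref{e:out}, the component of $R_{a+1}(\lambda)f$ in these modes is $e^{i\tau_j(\lambda)(r-a)}\pi_\nu G(\lambda)f$ for $a<r<a+1$. So if $|z|\le1$, then $\|\pi_\nu G(\lambda)\one_a\|\le e\|R_{a+1}(\lambda)\|$. Hence
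\[
\|R_a(\lambda_+)-R_a(\lambda_-)\|\le C|z||\nu|^{2N_2},
\]
and for $|z|\ge1$ this is immediate from \eqref{e:hyp}. By \eqref{e:F}, $\|[F]_\nu(s)\|\le C|\nu|^{2N_2+3/2-\kappa}s^{1/2}\|f\|_*$. Integrate against $e^{-ts}$ and sum over $\nu$.
\end{proof}

\section{The complete expansion under a spacing hypothesis}\label{s:full}

For $\lambda,\lambda'\in\zhat$ let $d_{\zhat}(\lambda,\lambda')=\sup_j|\tau_j(\lambda)-\tau_j(\lambda')|$.

\begin{thm}\label{t:full}
Let $H$ be a black box operator, and let $N_1,N_2\ge0$ and $\lambda_0>1$. Suppose that for every $\tilde\chi\in C_c^\infty([0,\infty))$ equal to $1$ on $[0,1]$ there are $C_0,C_1>0$ such that $\tilde\chi R(\lambda)\tilde\chi$ is analytic, with norm at most $C_1(1+|\lambda|)^{N_2}$, on
\begin{equation}\label{e:region}
\{\lambda\in\zhat:\ d_{\zhat}(\lambda,x)<C_0(1+x)^{-N_1}\text{ for some real }x>\lambda_0-1\}.
\end{equation}
Suppose also that, for some $c_Y>0$ and $N_Y\ge0$,
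\begin{equation}\label{e:spacing}
\nu_{l+1}-\nu_l>c_Y\nu_l^{-N_Y}\qquad\text{when }\nu_l>1 .
\end{equation}
Put $N=\max(2N_1+1,N_Y)$, and let $k_0,m\in\N$ satisfy $2m\ge N_2+N_Y+4+k_0(2N+1)$. Fix $r_1>0$, let $f_1,f_2\in\mch_{r_1}\cap(H+M_0)^{-m}\mch$, and put $\|f\|_*=\sum_n\|(H+M_0)^mf_n\|$.

Then there are $b_{l,k,\pm}$, lying in $\langle r\rangle^{1/2+2k+\epsilon}\mch$ for every $\epsilon>0$, such that
\[
u_{thr,k_0}(t)=\frac14\sum_{\sigma_j=0}\Phi_j(0)\langle f_2,\Phi_j(0)\rangle+\sum_{k=0}^{k_0-1}t^{-1/2-k}\sum_l\big(e^{it\nu_l}b_{l,k,+}+e^{-it\nu_l}b_{l,k,-}\big)
\]
satisfies, for every $\chi\in C_c^\infty([0,\infty))$ and large $t$,
\[
\|\chi(u(t)-u_e(t)-u_{thr,k_0}(t))\|\le Ct^{-k_0}\|f\|_*,\qquad\sum_{k<k_0}\sum_{l,\pm}\|\chi b_{l,k,\pm}\|\le C\|f\|_* .
\]
Each $b_{l,k,\pm}$ is determined by $\nu_l$, the data, and the $\tau_j$-derivatives of order at most $2k$, at $\pm\nu_l$, of those $\Phi_j$ with $\sigma_j=\nu_l$.
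\end{thm}

\subsection{Bounds on discs}
Fix $a$ as in Section \ref{ss:contour}. We first translate \eqref{e:region} into a statement about ordinary discs.

\begin{lemma}\label{l:disc}
There is $c_1>0$ such that, for real $x$ with $|x|\ge\lambda_0$, $R_a$ is holomorphic with norm at most $C|x|^{N_2}$ at every point of $\zhat$ reached from $x$ by a path lying over the disc $|\lambda-x|<c_1|x|^{-N}$.
\end{lemma}

\begin{proof}
By symmetry we may take $x>0$. Let $c_1\le1$ and $\delta=\sqrt{3c_1}\,x^{-N_1}$. Along the path,
\[
|\tau_j(\lambda)^2-\tau_j(x)^2|=|\lambda^2-x^2|<\delta^2 .
\]
If $|\tau_j(x)|\le\delta$, this gives $|\tau_j(\lambda)|<2\delta$. If $|\tau_j(x)|>\delta$, then $\Re(\tau_j(\lambda)/\tau_j(x))>0$ by continuity, so $|\tau_j(\lambda)+\tau_j(x)|>\delta$ and $|\tau_j(\lambda)-\tau_j(x)|<\delta$. Hence $d_{\zhat}(\lambda,x)\le3\delta$, and the path lies in \eqref{e:region} if $c_1$ is small.
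\end{proof}

\subsection{Proof of Theorem \ref{t:full}}
Lemma \ref{l:disc} gives \eqref{e:hyp}. We use Proposition \ref{p:contour} with $Q=I$ and $m_1=m_2=m$, so that
\begin{equation}\label{e:p}
p=N_2+2-2m,\qquad p+k_0N\le-(N_Y+2)-k_0(N+1).
\end{equation}
The error in \eqref{e:main} is then $O(\Lambda^p)\|f\|_*=O(t^{-k_0})\|f\|_*$. By \eqref{e:spacing} we have $\nu_{l+1}^{N_Y+1}-\nu_l^{N_Y+1}>c_Y$ when $\nu_l>1$, and so $\sum_l\nu_l^{-N_Y-2}<\infty$.

Put $\rho_\nu=c_1|\nu|^{-N}$, with $c_1$ small. For large $|\nu|$, \eqref{e:spacing} shows that the disc of radius $\rho_\nu$ about $-\nu$ contains no other threshold, so $z$ is a coordinate on the double cover of this disc. By Lemma \ref{l:disc}, the first line of \eqref{e:jump}, and \eqref{e:F}, the function $A_\nu$ is holomorphic for $|s|<\rho_\nu$ and bounded there by $C|\nu|^p\|f\|_*$. After decreasing $c_1$, Lemma \ref{l:jump} gives the same for the finitely many remaining thresholds. In particular
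\begin{equation}\label{e:coef}
\|A_{\nu,k}\|\le C|\nu|^{p+k_0N}\|f\|_*,\qquad k<k_0 ,
\end{equation}
which is summable over $\nu$ by \eqref{e:p}.

Take $c\le c_1/2$, so that $2h\le\rho_\nu$ whenever $|\nu|<\Lambda$, and apply \eqref{e:watson} with $K=k_0$ to each term of \eqref{e:main}. The errors add up to at most
\[
C\big(t^{-k_0-1/2}+e^{-c\Lambda/2}\big)\sum_\nu|\nu|^{p+k_0N}\|f\|_*\le Ct^{-k_0}\|f\|_* .
\]
By \eqref{e:p} and \eqref{e:coef}, extending the resulting sums to $|\nu|\ge\Lambda$ costs at most $C\Lambda^{-k_0(N+1)}\|f\|_*=Ct^{-k_0}\|f\|_*$. This proves both estimates of the theorem, provided that $\one_ab_{l,k,\pm}=\Gamma(k+\frac12)A_{\pm\nu_l,k}$.

By the second line of \eqref{e:jump}, this holds for every $a$ if we define the coefficients by
\[
\sum_{k\ge0}\frac{b_{l,k,\pm}}{\Gamma(k+\frac12)}\,s^k=\pm\frac{i\lambda s^{1/2}}{4\pi z}\sum_{\sigma_j=\nu_l}\Phi_j\big((-\nu)[z]\big)\Big\langle f_1+\frac{f_2}{i\lambda},\Phi_j\big(\nu[\bar z]\big)\Big\rangle ,
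\]
where $\nu=\pm\nu_l$, $\lambda=\nu+is$ and $z=\tau_j(\lambda)$. Since $s$ is a holomorphic function of $z^2$ vanishing at $0$, $b_{l,k,\pm}$ is a linear combination of the vectors
\[
\partial_z^\alpha\Phi_j(-\nu)\,\langle f_n,\partial_z^\beta\Phi_j(\nu)\rangle,\qquad\alpha+\beta\le2k,\quad\sigma_j=\nu_l,
\]
with coefficients depending only on $\nu$ and the indices.

Finally, consider the formula \eqref{e:gefG} for $\Phi_j((-\nu)[z])$ on $r\ge a$. The modes with $\sigma_{j'}>\nu_l$ decay exponentially in $r$, uniformly for small $z$, so together they form a holomorphic $\mch$-valued function of $z$. Each of the finitely many other modes is a combination of $e^{\pm i\tau_{j'}r}$ with holomorphic coefficients, and $\tau_{j'}$ is real at $z=0$. Its $\alpha$th derivative at $z=0$ is therefore $O(r^\alpha)$. Hence $b_{l,k,\pm}\in\langle r\rangle^{1/2+2k+\epsilon}\mch$. \qed

\end{document}
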